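\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\rk}{\operatorname{rk}}
\numberwithin{equation}{section}

\title{Nice Partitions of Real Arrangements\\ and Inductive Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nice partition of a hyperplane arrangement need not be an inductive
factorization. We show that over the reals any failure, in any rank,
requires a rank-three localization with at least ten hyperplanes whose
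two nonsingleton parts differ in size by at most two. In the absence of
such a localization the arrangement is built along modular flats from
two explicit kinds of fibres, and it is free. In particular, every nice
partition of a subarrangement of a Weyl arrangement of any type, or of
an arrangement with $0/1$ normals, is an inductive factorization, and
Terao's conjecture holds for the corresponding lattices. In rank three,
a real nice arrangement is supersolvable whenever its two largest parts
differ in size by at least three. This bound is sharp.
\end{abstract}

\section{Introduction}

Let $\A$ be a finite central arrangement of hyperplanes. A partition
$\pi$ of $\A$ is \emph{nice} if hyperplanes taken from distinct parts
are always linearly independent, and every nonempty localization meets
some part in exactly one hyperplane. By a theorem of
Terao~\cite{Terao92}, these are the partitions that split the
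Orlik--Solomon algebra into a tensor product of graded vector spaces.
The part sizes are then the nonzero roots of the characteristic
polynomial, just as the nonzero exponents are for a free arrangement.
Jambu and Paris~\cite{JP} singled out the \emph{inductive
factorizations}, which can be dismantled by deletion and restriction,
and showed that they force freeness. Niceness alone is not enough.
The complex reflection arrangement of $G(3,3,3)$ is nice but has no
inductive factorization \cite{HRnice}, and its lattice has a nonfree
realization in characteristic three \cite{Ziegler}. We know of no real
example of either kind.

Earlier positive results concern particular families. Hoge and
R\"ohrle~\cite{HRnice} treated reflection arrangements, and M\"oller and
R\"ohrle~\cite{MR} their restrictions. Liang, Wang and Zhou~\cite{LWZ}
settled a conjecture of Bailey~\cite{Bailey} by proving that all nice
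partitions of subarrangements of type $B$ are inductive.
Liang~\cite{Liang} then classified the free and the nice
subarrangements of this type. Both proofs start from a signed graph.
Our main theorem applies to arbitrary real arrangements, under a
numerical condition in rank three.

\begin{theorem}\label{thm:main}
Let $\pi$ be a nice partition of a real central arrangement $\A$.
Suppose that in every localization of rank three, the sizes $1,a,b$ of
the induced parts satisfy
\begin{equation}\label{eq:condition}
 a+b\le 8\qquad\text{or}\qquad |a-b|\ge3.
\end{equation}
Then $\pi$ is an inductive factorization. In particular, $\A$ is free.
\end{theorem}

The hypothesis depends only on the characteristic polynomials of the
rank-three localizations. The proof also describes the arrangement.
There is a chain of modular flats, each a union of parts, in which
every successive fibre has one of the two forms in
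Definition~\ref{def:types}. Both forms are built from signed graphs, so
these appear in the conclusion although none is assumed. The second
alternative in \eqref{eq:condition} comes from the following result,
which we deduce from Ungar's theorem on directions \cite{Ungar}.

\begin{theorem}\label{thm:gap}
Let a real central arrangement of rank three have a nice partition with
part sizes $1,a,b$. If $|a-b|\ge3$, then the partition comes from a
maximal chain of modular flats, and the arrangement is supersolvable.
\end{theorem}

For several large classes, \eqref{eq:condition} holds automatically.
Case (i) below contains \cite[Theorem~1.1]{LWZ}, which is not used in
the proof.

\begin{corollary}\label{cor:classes}
Every nice partition of a real central arrangement $\A$ is an inductive
factorization in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\A$ is a subarrangement of a Weyl arrangement of any type;
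\item every hyperplane of $\A$ has a normal vector with entries in $\{0,1\}$;
\item the matroid of $\A$ is also representable over $\mathbb F_3$.
\end{enumerate}
\end{corollary}

We expect that Theorem~\ref{thm:main} holds without
\eqref{eq:condition}, but we have not proved this, even in rank three.

Section~\ref{sec:prelim} collects the facts we need on nice partitions
and constructs their fibres. Section~\ref{sec:three} proves
Theorem~\ref{thm:gap} and converts \eqref{eq:condition} into a
geometric property of line arrangements. Section~\ref{sec:structure}
uses that property to determine the fibres. Section~\ref{sec:safe}
finds the deletion sequence, and Section~\ref{sec:terao} gives the
consequences for Terao's conjecture and two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nice partitions and safe elements}

We identify the hyperplanes of $\A$ with the elements of its matroid,
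and its localizations with the flats. Let $\pi$ be nice. Every flat $F$
meets exactly $\rk F$ parts, and the partition induced on $F$ is nice
\cite{OT,Terao92}. If $x\ne y$ lie in the same part, the flat they span
therefore has exactly one element outside that part. We denote it by
$x*y$ and call it the \emph{product} of $x$ and $y$. Following
\cite{LWZ}, an element is \emph{safe} if it is not a product.

For $e$ in a part $A$, let $\A'=\A\setminus\{e\}$ and let $\A''$ be the
restriction to $e$. The partition $\pi$ induces a partition $\pi'$ of
$\A'$. If $H\mapsto H\cap e$ is a bijection $\A\setminus A\to\A''$, it
also induces a partition $\pi''$ of $\A''$. We call $\pi$ an
\emph{inductive factorization} if $\A$ is empty, or if for some $e$
this map is bijective and $\pi'$ and $\pi''$ are inductive
factorizations \cite[Definition~3.8]{HR}. This property depends only on
the matroid and the partition. The next statement is
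\cite[Proposition~2.4]{LWZ}, which rests on
\cite[Proposition~3.4]{MMR}.

\begin{proposition}\label{prop:safe}
If $\pi$ is nice and $e\in A$ is safe, then $\A\setminus A\to\A''$ is
bijective, and $\pi'$ and $\pi''$ are nice.
\end{proposition}

\subsection{Closed unions and their fibres}

From now on $\A$ is real and essential, and $\pi$ is nice. Draw an
\emph{arrow} from a part $A$ to a part $B$ if some product of two
elements of $A$ lies in $B$. A union of parts is \emph{closed} if no
arrow leaves it. We use the Motzkin--Rabin theorem \cite{BM}: if a
finite noncollinear subset of the real projective plane is coloured
with two colours, then some line through at least two of its points
contains points of only one colour.

\begin{lemma}\label{lem:closed}
A closed union $Z$ of parts is a modular flat.
\end{lemma}

\begin{proof}
By independence, a flat of the submatroid on $Z$ meets at most as many
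parts as its rank. Suppose that one of them, say $G$, meets fewer, and
choose $\rho=\rk G$ minimal. Since $Z$ is closed, $\rho\ge3$. By
minimality, $G$ meets $\rho-1$ parts, and each flat of $G$ of rank
$\rho-1$ meets all of these. Choose a flat $F$ of $G$ of rank $\rho-3$.
It misses two of these parts, and each flat of $G$ covering $F$ meets
exactly one of the two. This colours the points of the real rank-three
matroid $G/F$ so that every line has both colours, contrary to the
Motzkin--Rabin theorem.

Hence $\rk Z$ is the number of parts in $Z$. The closure of $Z$ can
meet no further part, so $Z$ is a flat. For any flat $F$, the set
$F\cup Z$ meets $\rk F+\rk Z-\rk(F\cap Z)$ parts. Its rank is at least
this number, which proves modularity.
\end{proof}

Let $Z$ be closed, and let $k$ be the number of parts outside $Z$. The
intersection $X$ of the hyperplanes in $Z$ has dimension $k$. Choose a
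point $v$ on no hyperplane of $Z$, and put $W=v+X$. The hyperplanes
outside $Z$ cut out an affine arrangement in $W$, the \emph{fibre} over
$Z$, as in Terao's modular fibration \cite{Terao86}. We call its
hyperplanes \emph{members}. The \emph{direction} of a member is the
line spanned by the linear part of its equation.

If a flat $F$ meets $Z$, its hyperplanes have no common point in $W$.
Otherwise, by modularity, they intersect in an affine subspace of $W$
of codimension $\rk F$. We may therefore identify the members with the
elements of $\A\setminus Z$, and we have the following rules.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $U$ is spanned by directions of members, then exactly
$\dim U$ parts have a member with direction in $U$. Indeed, these
members and $Z$ form a flat of rank $\rk Z+\dim U$. In particular,
members of distinct parts have independent directions.
\item Let $x\ne y$ be members of one part. If they are parallel, then
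$x*y\in Z$. Otherwise $x*y$ is the only member outside that part which
contains $x\cap y$.
\item If $Y\ne W$ is a nonempty intersection of members, then some part
has exactly one member containing $Y$.
\end{enumerate}

\section{Arrangements of rank three}\label{sec:three}

In this section $\A$ has rank three. Its fibre over a singleton part is
an arrangement of $a$ red and $b$ blue lines in the affine plane. Lines
of different colours are never parallel, and a point on two lines of
one colour lies on exactly one line of the other. The first lemma
adapts Motzkin's minimal triangle argument \cite{BM}.

\begin{lemma}\label{lem:separation}
There are affine coordinates $s,t$ in which every blue line has slope
of absolute value less than $1$, and every red line is vertical or has
slope of absolute value greater than $1$.
\end{lemma}

\begin{proof}
Call a triangle \emph{split} if two of its sides $x,y$ have one colour,
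its third side $z$ has the other, and $w=x*y$ enters its interior. In
that case $w$ crosses the side $z$, and $w*z$ enters one of the two
triangles into which $w$ divides the original one. This smaller
triangle is again split. By finiteness, there is no split triangle.

The slopes of two crossing red lines $x,y$ divide the circle of slopes
into two arcs. A blue line with slope in the arc not containing that of
$x*y$ would form a split triangle with $x$ and $y$. Thus no two red
slopes separate two blue slopes. The blue slopes therefore lie in the
interior of a closed arc containing no red slope, and a linear change
of coordinates takes this arc to $[-1,1]$.
\end{proof}

A \emph{move} on a permutation reverses one or more disjoint increasing
blocks of adjacent entries. Ungar~\cite{Ungar}, working with the
allowable sequences of Goodman and Pollack~\cite{GP}, proved that a
sequence of at least two moves taking $1,\dots,n$ to $n,\dots,1$ has at
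least $2\lfloor n/2\rfloor$ moves. (The odd case follows from the even
case by deleting a suitable entry.)

\begin{proposition}\label{prop:gap}
If each colour contains two crossing lines, then $|a-b|\le2$.
\end{proposition}

\begin{proof}
The red lines are not concurrent. Otherwise, the unique blue line
through their common point would cross some other blue line at a point
on no red line.

Use the coordinates of Lemma~\ref{lem:separation}, and let
$\lambda_1(s)\le\dots\le\lambda_b(s)$ be the heights of the blue lines
above $s$. Define $\lambda_\tau$ for $1\le\tau\le b$ by linear
interpolation in $\tau$. Put $\lambda_\tau=\lambda_1+\tau-1$ for
$\tau<1$ and $\lambda_\tau=\lambda_b+\tau-b$ for $\tau>b$. These
functions have a common Lipschitz constant less than $1$. Each red line
therefore meets the graph of $\lambda_\tau$ in a single point, which
depends continuously on $\tau$. Order the red lines from left to right
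along this graph.

A crossing of red lines lies on exactly one blue line. It thus lies on
the graph of $\lambda_\tau$ for exactly one $\tau$, and this $\tau$
belongs to $\{1,\dots,b\}$. Two crossing red lines occur in opposite
orders for $\tau\ll0$ and $\tau\gg0$, so they are exchanged exactly
once. Hence the order changes by at most $b$ moves. At the end, each
family of parallel red lines is a block in its original order, and at
most one more move completes the reversal. The red lines are neither
all parallel nor concurrent, so there are at least two moves. Ungar's
theorem gives $b+1\ge2\lfloor a/2\rfloor\ge a-1$. By symmetry,
$a+1\ge b-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:gap}, the lines of one colour are all
parallel. Their union with the singleton part is closed, so it is a
modular flat of rank two by Lemma~\ref{lem:closed}.
\end{proof}

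The following property is all that we use from \eqref{eq:condition}.

\begin{definition}\label{def:tame}
A nice partition in rank three is \emph{tame} if the following holds.
Let $y_1,y_2$ be parallel lines crossed by a line $x$ of their own
colour, and suppose that $x*y_1$ and $x*y_2$ are not parallel. Then
there are affine coordinates $s,t$ in which $x$ is $t=s$, the lines
$y_1,y_2$ are $s=0$ and $s=1$ in some order, the line $s=-1$ is present
in the same colour, and the lines $t=1$, $t=-1$, $t=-s$ are present in
the other colour.
\end{definition}

\begin{proposition}\label{prop:tame}
If \eqref{eq:condition} holds, then the partition is tame.
\end{proposition}

\begin{proof}
Let $x,y_1,y_2$ be red lines as in the definition. Put $z_i=x*y_i$ and
$y_3=z_1*z_2$. Both colours contain crossing lines, so $a+b\le8$ by
Proposition~\ref{prop:gap}. We use repeatedly that no point lies on two
lines of each colour. In particular, $y_3$ is a fourth red line.

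Suppose that $y_3$ crosses $y_1$ and $y_2$. Then $w_1=y_3*y_1$ and
$w_2=y_3*y_2$ are two further blue lines, and we have listed all the
lines. A crossing of $x$ and $y_3$ would lie on some $w_i$, hence on
$y_i$ and $z_i$, which is impossible. So $x\parallel y_3$. No red line
can pass through a crossing of $z_1$ and $w_2$, or of $z_2$ and $w_1$,
so these pairs are also parallel. It follows that $z_1*w_1=y_2$,
$z_2*w_2=y_1$ and $w_1*w_2=x$. With the line at infinity we obtain nine
lines without a double point, contrary to the Sylvester--Gallai theorem
\cite{BM}.

Thus $y_1,y_2,y_3$ are parallel. Put $z_3=x*y_3$. If $z_3$ crosses
$z_1$, we claim that $y=z_1*z_3$ equals $y_2$. Otherwise $y$ is a fifth
red line, and $z_1,z_2,z_3$ are all the blue lines. The only point at
which a red line can cross $y_3$ is then $x\cap y_3$, which is not on
$y$. So $y\parallel y_3$, and $y$ crosses $x$ at a point on no blue
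line, a contradiction. Similarly, if $z_3$ crosses $z_2$, then
$z_2*z_3=y_1$.

Suppose that $z_3$ crosses both. Then $z_1,z_2,z_3$ bound a triangle,
and $y_i$ passes through the vertex opposite $z_i$. Of the three
parallel lines $y_i$, only the middle one meets the side opposite its
vertex. Since $x\cap z_i=y_i\cap z_i$, the line $x$ crosses the
boundary of the triangle exactly once, which is absurd. We may
therefore assume that $z_3\parallel z_1$. Choose coordinates in which
$y_1,y_3$ are $s=1,s=-1$ and $z_1,z_3$ are $t=1,t=-1$. Then $x$ is
$t=s$. The line $z_2$ passes through $(-1,1)$ and $(1,-1)$, so it is
$t=-s$, and $y_2$ is $s=0$.
\end{proof}

\section{Structure of the fibres}\label{sec:structure}

\begin{definition}\label{def:types}
A fibre is \emph{signed} if there are a numbering $A_1,\dots,A_k$ of its
parts and affine coordinates $u_1,\dots,u_k$ such that every member of
$A_i$ has an equation
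\begin{equation}\label{eq:signed}
 u_i=c\quad(c\in\mathbb R)\qquad\text{or}\qquad u_i=\pm u_j\quad(j\ne i).
\end{equation}
It is \emph{pointed} if, for some numbering and coordinates, $A_1$
contains $u_1=0$, the members of $A_1$ have the form \eqref{eq:signed},
and for $i\ne1$ every member of $A_i$ has an equation
\[
 u_i=0,\qquad u_i=\pm u_j\quad(j\ne i),\qquad\text{or}\qquad
 u_i=\pm\tfrac12u_1+c\quad(c\in\{0,\pm1\}).
\]
In the pointed case we call the index $1$ \emph{distinguished}.
\end{definition}

\begin{theorem}\label{thm:structure}
Suppose that $\pi$ is tame on every flat of rank three. Let $Z\ne\A$ be
closed, and suppose that the parts outside $Z$ are strongly connected
by arrows. Then the fibre over $Z$ is signed or pointed.
\end{theorem}

A fibre with one part is signed. For the rest of this section, assume
the hypotheses of the theorem and let $k\ge2$. All parts considered lie
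outside $Z$.

\subsection{Parallel classes and bridges}

A \emph{class} is a maximal family of parallel members. It lies in one
part by (F1). A class $K$ is \emph{long} if $|K|\ge2$. A
\emph{coordinate} of a long class is an affine function $\xi$ which is
constant on each of its members and equals $\pm1$ on the two outer
ones. It is unique up to sign. Its values on the members are the
\emph{values} of $K$.

\begin{lemma}\label{lem:bridge}
Let $K$ be a long class in a part $A$, with coordinate $\xi$, and let
$x\in A\setminus K$. The products of $x$ with the outer members of $K$
lie in one long class $K'\not\subseteq A$. If $\xi'$ is a coordinate of
$K'$, then $x$ has an equation $\xi'=g(\xi)$ with $g$ affine and
invertible. Moreover, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $g$ takes the values of $K$ to values of $K'$.
\item The set $T$ of values of $K$ satisfies $0\in T=-T$, the values of
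$K'$ are $T\setminus\{0\}$, and $g=\pm\mathrm{id}$. The hyperplane
$\xi'=-g(\xi)$ belongs to the part containing $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $y_1,y_2\in K$, consider the rank-three flat spanned by
$x,y_1,y_2$. It contains $y_1*y_2\in Z$ and the two elements $x*y_1$,
$x*y_2$, which lie outside $Z\cup A$. Its singleton part is thus
$\{y_1*y_2\}$. A defining form of this hyperplane is a nonzero constant
on $W$, so the other elements of the flat are the preimages, under an
affine surjection from $W$, of the lines of Section~\ref{sec:three}.
We may therefore apply Definition~\ref{def:tame} in $W$. In particular,
if $x*y_1$ and $x*y_2$ are not parallel, then one of $y_1,y_2$ is
midway between the other and a third member of $K$.

This cannot happen for the two outer members, which gives $K'$. The
directions of $x$, $K$ and $K'$ are distinct and span a plane, which
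gives $g$. If all products $x*y$ with $y\in K$ lie in $K'$, then (i)
holds.

Otherwise let $x*y_0\notin K'$, and let $\gamma$ be the value of $y_0$.
Comparing $y_0$ with the outer members shows that $2\gamma\pm1$ are
values of $K$. Hence $\gamma=0$, and $y_0$ is the only exception.
Comparing $y_0$ with each other member now shows that $T=-T$ and that
$x*y_0$ is $\xi'=g(-\xi)$. This member lies in the part of $K'$, and
its products with $\xi'=g(\pm1)$ are the outer members of $K$. Apply
what we have proved so far to $x*y_0$ and $K'$. At most one product
lies outside the resulting class, so that class is $K$. Consequently
every nonzero value of $K'$ lies in $g(T)$. It follows that
$g=\pm\mathrm{id}$. Finally, $0$ is not a value of $K'$, since
$\xi'=0$ would be a second member outside $A$ containing $x\cap y_0$.
\end{proof}

We call $x$ a \emph{bridge} from $K$ to $K'$. Note that any two
parallel products of $x$ with members of $K$ lie in $K'$. The bridge is
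\emph{straight} if $g=\pm\mathrm{id}$, and \emph{skew} otherwise. In
case (ii) it is a \emph{fold}, and $\xi'=-g(\xi)$ is a straight bridge
from $K'$ to $K$, called its \emph{return}. A skew bridge leads to a
strictly larger class, and only a fold leads to a smaller one.

\begin{lemma}\label{lem:two}
Let $K,L$ be distinct long classes in one part. There is a class $K'$
with $|K'|\ge|K|+|L|-1$ such that the outer members of $L$ are skew
bridges from $K$ to $K'$, and those of $K$ are skew bridges from $L$ to
$K'$. If $|K'|=3$, its values are $0,\pm1$, and suitable coordinates
$\xi,\eta,\zeta$ of $K,L,K'$ satisfy $\xi+\eta=2\zeta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bridge}, the four products of an outer member of $K$
with an outer member of $L$ lie in one class $K'$. For a suitable sign
of $\eta$ and some $\kappa>0$, their equations are
$\xi+\kappa\eta=\pm1\pm\kappa$. None of the four bridges reaches both
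of the extreme values $\pm(1+\kappa)$, so they are skew and satisfy
Lemma~\ref{lem:bridge}(i). Thus $\xi+\kappa\eta$ takes on $K'$ all the
values $\alpha-\kappa$ and $1+\kappa\beta$, where $\alpha$ and $\beta$
are values of $K$ and $L$. There are $|K|+|L|-1$ of these. If $|K'|=3$,
then $1-\kappa=\kappa-1$, so $\kappa=1$.
\end{proof}

Let $m$ be the largest size of a class. If $m=1$, then $\A\setminus Z$
is closed by (F2). It is then a flat and has a singleton part, which no
arrow leaves. This contradicts strong connectivity, so $m\ge2$.

Call a class \emph{full} if it has size $m$. If $m$ is odd, call a class
of size $m-1$ \emph{thin}. Full and thin classes are \emph{large}. A
fold starts at a class of odd size, so every bridge from a large class
leads to a large class. From now on we consider only bridges between
large classes. A skew bridge leads from a thin class to a full one. By
Lemma~\ref{lem:two}, a part with a full class has no other long class.
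The same holds for a part with a large class and no skew bridge.

\begin{lemma}\label{lem:reach}
Every part contains a large class and can be reached from every other
part by a sequence of bridges.
\end{lemma}

\begin{proof}
Start from a part with a large class, and let $\mathcal S$ consist of
this part and those reached from it by bridges. By strong connectivity,
it suffices to show that $x*y$ lies in a part of $\mathcal S$ whenever
$x,y$ are nonparallel members of some $A\in\mathcal S$. Let
$K\subseteq A$ be large, and let $U$ be spanned by the directions of
$K,x,y$. By (F1), we need only find $\dim U$ parts of $\mathcal S$
having a direction in $U$.

If $\dim U=2$, take $A$ and the part reached from $K$ by $x$ or $y$. If
$\dim U=3$, then $x,y$ are bridges to classes $K_x,K_y$, and the
directions of $K,K_x,K_y$ span $U$. We are done unless $K_x$ and $K_y$
lie in the same part. In that case Lemma~\ref{lem:two} gives a bridge
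to a full class with direction in the plane of $K_x$ and $K_y$. This
class differs from $K$, so it is not in $A$, and it provides the third
part.
\end{proof}

Call a part \emph{double} if it has more than one large class.

\begin{lemma}\label{lem:double}
If $A$ is double, then $m=3$ and $A$ has exactly two long classes
$K,L$, both of size two. Let $K',\xi,\eta,\zeta$ be as in
Lemma~\ref{lem:two}, call $K'$ the \emph{hub} of $A$, and put
$w_A=\xi-\zeta=\zeta-\eta$. Every member of $A\setminus(K\cup L)$ is
either $w_A=0$, or a bridge $w_A=\pm w_D$ to a double part $D$ with the
same hub. In particular, all bridges from $A$ to full classes lead to
its hub.
\end{lemma}

\begin{proof}
For large classes $K\ne L$ in $A$, the inequality $|K|+|L|-1\le m$
forces $m=3$ and $|K|=|L|=2$. Let $y\in A\setminus(K\cup L)$.

Suppose that the direction of $y$ lies in the plane of $K$ and $L$. By
(F1), $y$ is a bridge to $K'$ from both classes. On $y$ we have
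$\xi=\alpha\zeta+c$ and $\eta=(2-\alpha)\zeta-c$. Since the values of
$K'$ are $0,\pm1$, both $|\alpha|$ and $|2-\alpha|$ belong to
$\{1,2\}$. Hence $\alpha=1$ and $c=0$.

Otherwise, the directions of $K,L,y$ span a space meeting three parts:
$A$, the part of $K'$, and a third part $D$. The classes to which $y$
leads from $K$ and from $L$ differ from each other and from $K'$, so
both lie in $D$. Thus $D$ is double, and its hub must be $K'$, the only
full class in these three parts. Choose coordinates $\xi',\eta'$ of the
two classes with $\xi'+\eta'=2\zeta$. On $y$ we have $\xi'=\pm\xi$ and
$\eta'=\pm\eta$. As $\xi,\eta$ are independent on $y$, both signs are
positive, and $y$ is $\xi-\zeta=\xi'-\zeta$.

In both cases $y$ is a straight bridge from $K$. By
Lemma~\ref{lem:two}, there is no third long class in $A$.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $K$ be the only large class of a part $A$. Let $x,y\in A$ be
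bridges to classes $K',K''$ in distinct parts $A',A''$, where $K''$ is
full and $y$ is straight. Then $x$ is straight. If $x$ is $\xi=\xi'$
and $y$ is $\xi=\xi''$, then $\xi'=\xi''$ is a bridge from $K'$ to
$K''$ or from $K''$ to $K'$. If $K'$ is thin, then $A'$ contains a
straight bridge from $K'$ to $K''$.
\end{lemma}

\begin{proof}
Write $x$ as $\xi'=g(\xi)$ and $y$ as $\xi''=\xi$. By (F1), the
functions $\xi,\xi',\xi''$ are independent and $f=x*y$ lies in $A'$ or
$A''$. Its equation involves both $\xi'$ and $\xi''$, so it does not
lead to $K$. If $f\in A'$, it therefore leads from $K'$ to $K''$. If
$f\in A''$, it leads to $K'$ or to a second large class $L'$ of $A'$.
In the last case $f$ is a fold. Its return shows that $K''$ is the hub
of $A'$, so the direction of $L'$ lies in the plane of $K'$ and $K''$.

In every case the equation of $f$ does not involve $\xi$. It is thus
$\xi'=g(\xi'')$. Since $g(\pm1)$ are values of $K'$, this is a bridge
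between $K'$ and $K''$. If $x$ were skew, then $K'$ would be full and
$f$ would be a skew bridge between full classes, which is impossible.
Finally, if $K'$ is thin and $f\in A''$, then $f$ is a fold, and its
return is the required bridge.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If there is no skew bridge, then by Lemma~\ref{lem:reach} every part
has exactly one long class. Their coordinates form an affine coordinate
system in which the fibre is signed. Assume from now on that there is a
skew bridge.

\smallskip\noindent\emph{Step 1: the distinguished part.}
Take a shortest sequence $P_0,\dots,P_s$ of parts joined by bridges such
that $P_0$ has a full class and $P_s$ contains a skew bridge. Then
$s\ge1$, the parts $P_1,\dots,P_s$ have no full class, and each of
$P_0,\dots,P_{s-1}$ has a single long class. The bridges are thus
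straight and join classes $K_0,\dots,K_s$. The first is a fold, so
$P_1$ has a straight bridge to $K_0$. By repeated use of
Lemma~\ref{lem:compose}, so does $P_s$.

By Lemmas~\ref{lem:double} and~\ref{lem:compose}, if a part has a
straight bridge to a full class, then all its skew bridges lead to that
class. Hence the skew bridges of $P_s$ lead to $K_0$. If $P_0$ had a
bridge to another full class, the same propagation would show that they
lead to that class as well. So every bridge in $P_0$ is a fold.

We claim that $m=3$. Otherwise $m\ge5$ and no part is double. If $T$ is
the set of values of $K_0$, then $K_s$ has values $T\setminus\{0\}$. A
skew bridge maps this symmetric set affinely onto $T$ with an endpoint
removed. The sequence of gaps of $T$ is therefore a palindrome which
remains one after an end term is removed, so it is constant. Then
$T\setminus\{0\}$ is also an arithmetic progression, which is false for
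$m\ge5$. Thus $m=3$, and $K_0$ consists of $\zeta=0,\pm1$ for a
coordinate $\zeta$, which we fix.

\smallskip\noindent\emph{Step 2: the other coordinates.}
A \emph{chain} is a sequence $B_1,\dots,B_n$ of distinct parts, none
double or equal to $P_0$, with coordinates $\xi_i$ of their large
classes such that
\[
 \{\xi_1=-\zeta\}\in P_0,\qquad
 \{\xi_i=\zeta\}\in B_i\quad(i\le n),\qquad
 \{\xi_i=\xi_{i+1}\}\in B_i\quad(i<n).
\]
The subspace $Y=\{\zeta=\xi_1=\dots=\xi_n=0\}$ lies in two members of
each of $P_0,B_1,\dots,B_{n-1}$. By (F1) and (F3),
\begin{equation}\label{eq:only}
 \xi_n=\zeta\ \text{ is the only member of $B_n$ containing $Y$.}
\end{equation}
In particular, $\xi_n=-\zeta$ is not a member of $B_n$, so
$w_{B_n}=\xi_n-\zeta$ depends only on $B_n$. Call a part
\emph{aligned} if it ends a chain or is double with hub $K_0$. Each
aligned part $B$ now has a function $w_B$, defined at least up to sign.

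We record a consequence of Lemma~\ref{lem:double}. If a double part $B$
contains $\xi'=\zeta$, where $\xi'$ is a coordinate of one of its
classes, then $B$ is aligned and $\xi'-\zeta=\pm w_B$.

\smallskip\noindent\emph{Step 3: the equations.}
A member of $P_0\setminus K_0$ is a fold $\xi'=-\zeta$, with return
$\xi'=\zeta$. It therefore leads to an aligned part $B$ and has an
equation $2\zeta=\pm w_B$. By Lemma~\ref{lem:double}, the members of an
aligned double part $B$ have equations $w_B=\pm\zeta\pm1$, $w_B=0$, or
$w_B=\pm w_{B'}$ with $B'$ aligned.

Now let $B=B_n$ end a chain, and put $\xi=\xi_n$. The bridge
$\xi=\zeta$, which is $w_B=0$, shows that the long class of $B$ has its
values among $0,\pm1$. Its members are thus $w_B=-\zeta+c$ with
$c\in\{0,\pm1\}$. Any other bridge from $B$ to $K_0$ is skew, so it is
$\xi=2\zeta\pm1$ or $\xi=-2\zeta\pm1$. The second kind meets
$\xi=\zeta$ where $\zeta=\pm1/3$. The product would belong to $P_0$ and
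involve only $\xi$ and $\zeta$, so it would be a member of $K_0$ or the
fold $\xi=-\zeta$. None of these contains the intersection. Hence only
$w_B=\zeta\pm1$ can occur.

Every remaining member of $B$ is a bridge to a part $B'\ne P_0$. By
Lemma~\ref{lem:compose} it has an equation $\xi=\xi'$, and $\xi'=\zeta$
belongs to $B'$ or $P_0$. By \eqref{eq:only}, $B'$ is not in the chain.
If $\xi'=\zeta$ belonged to $P_0$, its return $\xi'=-\zeta$ would
belong to $B'$. Then
\[
 \xi_1=-\zeta,\quad \xi_1=\xi_2,\quad\dots,\quad \xi_n=\xi',\quad \xi'=-\zeta
\]
would be dependent members of distinct parts, contrary to (F1). So
$\xi'=\zeta$ belongs to $B'$. Either $B'$ is double or it extends the
chain. In both cases it is aligned, and our bridge is $w_B=\pm w_{B'}$.

No bridge leaves the set formed by $P_0$ and the aligned parts, so by
Lemma~\ref{lem:reach} these are all the parts. The functions
$u_1=2\zeta$ and $w_B$ are affine coordinates by (F1), and the
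equations above show that the fibre is pointed.
\end{proof}

\section{Safe elements and the main theorem}\label{sec:safe}

In a signed or pointed fibre, call a member $u_i=\pm u_j$ of $A_i$ an
\emph{edge} from $i$ to $j$. The edges form a signed digraph on the
indices. The edges of a directed cycle belong to distinct parts, so by
(F1) the product of their signs is $-1$. The next proof uses a version
of the anchored routes of \cite[Section~3]{LWZ}.

\begin{lemma}\label{lem:exists}
In a nonempty signed or pointed fibre, either some edge is safe, or some
coordinate $u_i$ occurs only in members of $A_i$. In the second case
every member of $A_i$ is safe.
\end{lemma}

\begin{proof}
The last assertion follows from (F2) and the closedness of $Z$. For the
first, we begin by determining how an edge $q$ from $i$ to $j$ can be a
product $y*y'$ with $y,y'\in A_l$. There are two possibilities.
\begin{enumerate}[label=\textup{(\alph*)}]
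\item $l\ne j$, and $y,y'$ are edges from $l$ to $i$ and to $j$ whose
signs multiply to the sign of $q$.
\item $l=j$, there is an edge from $j$ to $i$, the hyperplane $u_j=0$
is a member, and $u_i=0$ is not.
\end{enumerate}
Indeed, if $l\ne j$, then one of $y,y'$ involves $u_l,u_i$ and the
other involves $u_l,u_j$. At most one of $i,j$ is distinguished, so one
of $y,y'$ is an edge, and hence so is the other.

If $l=j$, then $y,y'$ involve only $u_i$ and $u_j$. We claim that they
meet $q$ in $u_i=u_j=0$. This is clear if one of them is an edge.
Otherwise $i$ is distinguished. The four hyperplanes
$u_j=\pm\frac12u_i\pm1$ meet $q$ at the four distinct values
$u_i=\pm2,\pm\frac23$, and all other candidates meet it at $u_i=0$.
This proves the claim. By (F2), $u_i=0$ is not a member. So $i$ is not
distinguished, and $y,y'$ must be $u_j=0$ and the edge opposite to $q$.

Now suppose that no $u_i$ occurs only in $A_i$. Then $k\ge2$, and every
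index that is not distinguished has an incoming edge. Some strong
component $S$ of the digraph therefore receives no edge from outside
and is not an isolated index. If $S$ is a single index, it is
distinguished. An edge leaving it satisfies neither (a) nor (b), so it
is safe.

Let $|S|\ge2$, and start with an edge $q_0$ from $i_0$ to $j$ within
$S$. Whenever the current edge $q_n$ satisfies (a), pass to the edge
$q_{n+1}$ from $l=i_{n+1}$ to $j$. There is then also an edge from
$i_{n+1}$ to $i_n$, so $i_{n+1}\in S$. Suppose that an index repeats,
and let $i_p=i_n$ with $p<n$ be the first repetition. The edges from
$i_n$ to $i_{n-1}$, \dots, from $i_{p+1}$ to $i_p$ form a directed
cycle. Its sign is $-1$, so $q_p$ and $q_n$ have opposite signs. A
directed path from $j$ to $i_n$, followed by one of them, is then a
directed cycle of sign $+1$. This contradiction shows that the process
stops at an edge from some $i$ to $j$ which does not satisfy (a).

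If this edge is not safe, it satisfies (b). Start the process again at
the edge from $j$ to $i$. It stops at an edge into $i$ which does not
satisfy (a). Nor can this edge satisfy (b), because $u_i=0$ is not a
member. Hence it is safe.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $Z$ be closed, and suppose that the fibre over $Z$ is signed or
pointed. If $\pi$ induces an inductive factorization of $Z$, then $\pi$
is an inductive factorization.
\end{proposition}

\begin{proof}
We use induction on $|\A\setminus Z|$, the case $\A=Z$ being trivial.
If $k=1$, we regard the fibre as signed. Choose a safe member
$e\in A_i$ as in Lemma~\ref{lem:exists}. If $u_i$ is a distinguished
coordinate occurring only in $A_i$, we may again regard the fibre as
signed. Thus, in the pointed case, $e$ is never the required member
$u_1=0$. By Proposition~\ref{prop:safe}, $\pi'$ and $\pi''$ are defined
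and nice.

Since $e$ is outside the flat $Z$, restriction to $e$ maps $Z$
isomorphically onto a closed union of parts of $\pi''$. The fibre over
it is obtained by discarding $A_i$ and eliminating $u_i$ by the
equation of $e$. If $u_i$ occurs only in $A_i$, the other equations do
not change. Otherwise we substitute $u_i=\pm u_j$. Edges into $i$
become edges into $j$, except that an edge from $j$ becomes $u_j=0$.
This preserves the form of the fibre if $i$ is not distinguished.

If $i$ is distinguished, make $j$ distinguished instead. The members
$u_l=\pm\frac12u_i+c$ keep their form for $l\ne j$ and become
hyperplanes $u_j=\text{const}$ for $l=j$. The product of $e$ and
$u_i=0$ lies in $A_j$ and restricts to $u_j=0$. So the new fibre is
pointed. In all cases $\pi''$ is an inductive factorization by
induction.

If $A_i\ne\{e\}$, deleting $e$ preserves the form of the fibre, and
induction applies to $\pi'$. If $A_i=\{e\}$, then $\pi'$ has one part
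fewer than $\pi$, so deletion lowers the rank. In that case deletion and
restriction give isomorphic partitioned matroids. Hence $\pi'$ is also
an inductive factorization, and so is $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tame}, $\pi$ is tame on every flat of rank
three. We prove the conclusion under this weaker assumption, by
induction on the rank. Let $\A$ be nonempty. Choose a strong component
of the digraph of arrows which no arrow enters, and let $Z$ be the
union of the other parts. Then $Z$ is closed, so it is a proper flat by
Lemma~\ref{lem:closed}. By induction, $\pi$ induces an inductive
factorization of $Z$. The fibre over $Z$ is signed or pointed by
Theorem~\ref{thm:structure}, and Proposition~\ref{prop:extend} applies.
Freeness follows from \cite{JP}.
\end{proof}

\section{Freeness and Terao's conjecture}\label{sec:terao}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
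It suffices to show that flats of rank three have at most nine
elements. In case (i), a root system of rank three has at most nine
positive roots. In case (ii), a three-dimensional subspace projects
injectively onto three of the coordinates, so it contains at most seven
nonzero $0/1$ vectors. In case (iii), consider ten of the thirteen
points of the projective plane over $\mathbb F_3$, and remove a line
through two of the missing points. At least eight points of the affine
plane over $\mathbb F_3$ remain. Any eight of these form the
M\"obius--Kantor configuration, which has no real realization.
\end{proof}

Terao's conjecture \cite[Conjecture~4.138]{OT} predicts that, over a
fixed field, the intersection lattice decides freeness.
Tsujie~\cite{Tsujie} has given a counterexample over
$\mathbb F_{121}$, and the conjecture remains open in characteristic
zero. An inductive factorization passes to every arrangement with the
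same lattice, and it gives freeness with the part sizes as nonzero
exponents \cite[Proposition~3.14]{HR}. Thus no counterexample, over any
field, has one of the lattices considered here.

\begin{corollary}
Let $\A$ and $\pi$ be as in Theorem~\ref{thm:main}. Every central
arrangement, over any field, whose intersection lattice is isomorphic
to that of $\A$ is free, and its nonzero exponents are the part sizes
of $\pi$.
\end{corollary}

Both theorems of the introduction need the real field.

\begin{example}
For $r\ge3$, the complex reflection arrangement of $G(r,r,3)$ has a
nice partition with part sizes $1,r+1,2r-2$, but it has no inductive
factorization and is not supersolvable \cite{HRnice}. For $r=3$ it
satisfies the first alternative in \eqref{eq:condition}. It is the
configuration excluded by the Sylvester--Gallai theorem in
Proposition~\ref{prop:tame}. For $r\ge6$ it satisfies the second.
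\end{example}

The last example shows that Theorem~\ref{thm:gap} is sharp and that
real nice partitions need not be tame.

\begin{example}
Take the line at infinity, the five red lines $s=0$ and $t=\pm2s\pm1$,
and the seven blue lines $t=0,\pm\frac13,\pm1$ and $t=\pm s$. The red
lines cross at $(0,\pm1)$ and $(\pm\frac12,0)$. The blue lines cross at
$(0,0)$, $(\pm\frac13,\pm\frac13)$ and $(\pm1,\pm1)$. Each of these
points lies on exactly one line of the other colour, so the partition
is nice, with sizes $1,5,7$. It does not come from a modular chain,
since neither colour consists of parallel lines.

The products of $t=s$ with $t=1,\frac13,-\frac13$ have slopes
$2,-2,-2$, and the line $t=\frac53$ is absent. Hence
Definition~\ref{def:tame} fails for the pair $t=1$, $t=\frac13$. The
partition is nevertheless an inductive factorization. The lines
$t=\pm s$ are safe, every red line is safe once they are deleted, and
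all the restrictions have rank at most two.
\end{example}

Whether every real nice partition is an inductive factorization remains
open. By the proof of Theorem~\ref{thm:main}, a counterexample would
have a rank-three localization that is not tame, and such a
localization has $a+b\ge9$ and $|a-b|\le2$.

\end{document}
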